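\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\def\ex{\mathbb{E}}
\title{A short proof of the approximate Chv\'atal theorem for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn, Osthus and Treglown proved an approximate form of Nash-Williams' conjecture on
the degree sequences which force a Hamilton cycle in a digraph. They deduced it from their
theorem that every large robust outexpander of linear minimum semi-degree is Hamiltonian.
We give a short proof of both results. It starts from an arbitrary $1$-factor and
repeatedly exchanges a bounded number of its edges. The only results it quotes are Hall's
theorem and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

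For undirected graphs, the degree sequences which force a Hamilton cycle are completely
understood. By a theorem of Chv\'atal~\cite{ch}, a graph on $n\ge 3$ vertices with degrees
$d_1\le\dots\le d_n$ is Hamiltonian provided that $d_i\ge i+1$ or $d_{n-i}\ge n-i$ for
each $i<n/2$, and this condition cannot be weakened. Nash-Williams proposed a directed
version. Here and below, $d^+_1\le\dots\le d^+_n$ are the outdegrees and
$d^-_1\le\dots\le d^-_n$ are the indegrees of a digraph on $n$ vertices, the two lists
being sorted separately.

\begin{conj}[Nash-Williams~\cite{nw}]\label{conj:nw}
A strongly connected digraph on $n\ge 3$ vertices is Hamiltonian if for each $i<n/2$
\begin{itemize}
\item[(i)] $d^+_i\ge i+1$ or $d^-_{n-i}\ge n-i$,
\item[(ii)] $d^-_i\ge i+1$ or $d^+_{n-i}\ge n-i$.
\end{itemize}
\end{conj}

As far as we know, the conjecture is still open. The purpose of this paper is to give a
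simple proof of the following approximate version.

\begin{thm}[K\"uhn, Osthus and Treglown~\cite{kot}]\label{thm:main}
Let $\eta>0$ and let $n$ be sufficiently large in terms of~$\eta$. A digraph $G$ on $n$
vertices is Hamiltonian if for each $i<n/2$
\begin{itemize}
\item[(i)] $d^+_i\ge i+\eta n$ or $d^-_{n-i-\eta n}\ge n-i$,
\item[(ii)] $d^-_i\ge i+\eta n$ or $d^+_{n-i-\eta n}\ge n-i$.
\end{itemize}
\end{thm}

We round the subscripts up, which gives the weaker of the two possible hypotheses, and
regard an inequality whose subscript is not positive as false. As shown in~\cite{kot},
Theorem~\ref{thm:main} also yields cycles of all other lengths.

\begin{cor}[\cite{kot}]\label{cor:pan}
Let $\eta>0$ and let $n$ be sufficiently large in terms of~$\eta$. A digraph on $n$
vertices which satisfies {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main} for each
$i<n/2$ contains a cycle of length $t$ for every $2\le t\le n$.
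\end{cor}

Theorem~\ref{thm:main} is a special case of a more general result of~\cite{kot}: every
large robust outexpander of linear minimum semi-degree has a Hamilton cycle. It is this
result that we prove. The precise statement is Theorem~\ref{thm:exp} in
Section~\ref{sec:proof}.

Several proofs of it are known. The original one combines the Regularity lemma with a
lemma of Keevash, K\"uhn and Osthus~\cite{kko}, which in turn rests on a version of the
Blow-up lemma. A more direct argument, again using the Regularity lemma, is sketched
in~\cite{survey}. Lo and Patel~\cite{lp} gave the first proof without regularity. They
build an absorbing cycle from a randomly chosen family of vertex pairs and a system of
`ladders', cover the remaining vertices by few cycles, and absorb these. Recently
DeBiasio~\cite{deb} gave another regularity-free proof, which combines graph containers
with the sorting networks of H\"aggkvist and Thomason~\cite{ht}. The last two papers
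obtain more than we do: the bounds in~\cite{lp} are polynomial in the expansion
parameters, whereas ours are exponential, and \cite{deb} finds every orientation of a
Hamilton cycle.

Our proof sets aside no absorber, reservoir or other structure, and it needs no
concentration inequality. We simply show that any $1$-factor other than a Hamilton cycle
can be improved. If it has a short cycle, then switching along one alternating cycle
reduces the number of short cycles (Lemma~\ref{lem:short}). If it has none, then we
switch along a `doubled' alternating cycle, in which each vertex is replaced by two
vertices lying close together on the $1$-factor. This merges all the cycles that it
touches, in whatever order it visits them (Lemma~\ref{lem:merge}).

The ingredients have the following origins. Our shifted walks are a vertex version of
those which Kelly, K\"uhn and Osthus~\cite{kelly} use in a reduced digraph. Building walks
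from iterated robust neighbourhoods is standard (see e.g.~\cite{lp}), and
Lemma~\ref{lem:short} plays the part of the covering step in~\cite{lp}. The closest
precedent for Lemma~\ref{lem:merge} is the work of Buci\'c, Jahn, Pokrovskiy and
Sudakov~\cite{bjps}, who use ordered blow-ups of alternating cycles to raise or lower the
number of cycles in a $2$-factor of an undirected Hamiltonian graph. The exchange argument
at the end of that lemma is the familiar way of splicing closed trails into an Euler tour.
Ai, Hao and Shi~\cite[Lemma~3.2]{ahs} apply it to a chain of switches reserved in advance.
What we add is the observation that a suitable chain can be found, by a short averaging
argument, \emph{after} the $1$-factor has been chosen.

In Section~\ref{sec:notation} we fix notation and, for completeness, recall how
Corollary~\ref{cor:pan} follows from Theorem~\ref{thm:main}. In Section~\ref{sec:tools}
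we check that the degree conditions imply robust expansion, and we count shifted walks.
The two switching lemmas and the proof of Theorem~\ref{thm:main} are in
Section~\ref{sec:proof}.

\section{Notation and the proof of Corollary~\ref{cor:pan}}\label{sec:notation}

Digraphs have no loops or multiple edges, but may contain cycles of length two. Paths and
cycles are directed, and $xy$ denotes the edge from $x$ to $y$. Throughout, $G$ is a
digraph whose vertex set $V$ has size~$n$. The outneighbourhood of a vertex $x$ is
$N^+(x)$, and $N^+(S):=\bigcup_{x\in S}N^+(x)$. The \emph{minimum semi-degree}
$\delta^0(G)$ is the smaller of $d^+_1$ and $d^-_1$.

A \emph{$1$-factor} of $G$ is a collection of disjoint cycles covering~$V$. We identify it
with the permutation $f$ which sends each vertex to its successor. So the $1$-factors are
exactly the permutations $f$ of $V$ such that $xf(x)$ is an edge for all $x\in V$.

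The hypothesis of Theorem~\ref{thm:main} gets weaker as $\eta$ decreases, so we always
assume that $\eta<1/2$. With $m:=\lfloor\eta n\rfloor\ge 1$, it implies the symmetric
condition
\begin{equation}\label{eq:sym}
d^+_i\ge i+m\ \text{ or }\ d^-_j\ge j+m
\qquad\text{whenever } i,j\ge 1 \text{ and } i+j=n-m.
\end{equation}
Indeed, if $i<n/2$ this follows from (i). Otherwise $j<n/2$, and it follows from (ii)
applied to~$j$.

The following deduction is essentially the one in~\cite{kot}, where its last step is
attributed to Alon and Gutin. It is not used in the rest of the paper.

\begin{proof}[Proof of Corollary~\ref{cor:pan}]
We first find a vertex $x$ whose in- and outdegree sum to at least~$n$. Since the digraph
$G$ in question is Hamiltonian, any vertex of in- or outdegree $n-1$ will do. If there is
no such vertex, then $d^+_i\ge i+m$ holds for $i=1$ by~\eqref{eq:sym}, but fails for
$i=n-m-1$. Choose $i\le n-m-2$ so that it holds for $i$ and fails for $i+1$. Then
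\eqref{eq:sym} gives $d^-_{n-m-i-1}\ge n-i-1$. So at least $n-i+1$ vertices have outdegree
at least $i+m$, and at least $m+i+2$ vertices have indegree at least $n-i-1$. Take $x$ to
be a vertex of both kinds.

For each $i\le n-1$, deleting $x$ lowers $d^+_i$ and $d^-_i$ by at most one. Thus $G-x$
satisfies the hypothesis of Theorem~\ref{thm:main} with $\eta/2$ in place of $\eta$, and
so has a Hamilton cycle $v_1\dots v_{n-1}$. The sets $\{s: xv_s\in E(G)\}$ and
$\{s: v_{s+t-2}x\in E(G)\}$ of residues modulo $n-1$ have total size at least~$n$. A
common element $s$ gives the cycle $xv_s\dots v_{s+t-2}x$ of length~$t$.
\end{proof}

\section{Robust outexpanders and shifted walks}\label{sec:tools}

Let $0<\nu\le\tau<1$. For $S\subseteq V$, let $RN^+_\nu(S)$ be the set of vertices with at
least $\nu n$ inneighbours in~$S$. Following~\cite{kot}, we call $G$ a \emph{robust
$(\nu,\tau)$-outexpander} if $|RN^+_\nu(S)|\ge|S|+\nu n$ whenever
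$\tau n<|S|<(1-\tau)n$. The first lemma is a form of one in~\cite{kot}. Working
with~\eqref{eq:sym} removes the case distinctions from its proof.

\begin{lemma}\label{lem:deg}
Let $\tau>0$ and $n\ge 1/\tau$, and let $m$ be an integer with $3\tau n\le m\le n/2$. If
$G$ satisfies~\eqref{eq:sym}, then $\delta^0(G)\ge m$ and $G$ is a robust
$(\tau^2,\tau)$-outexpander.
\end{lemma}

\begin{proof}
By~\eqref{eq:sym} with $i=1$, either $d^+_1>m$ or at least $m+2$ vertices have indegree
$n-1$. In both cases all outdegrees exceed~$m$. By symmetry, so do all indegrees.

Suppose that $\tau n<|S|<(1-\tau)n$ and that $T:=V\setminus RN^+_{\tau^2}(S)$ has more
than $n-|S|-\tau^2n$ elements. In particular, $T\ne\emptyset$. Put
$$r:=\lfloor\tau n\rfloor,\qquad i:=|S|-r,\qquad j:=n-m-i.$$
Then $i\ge 1$, and $r\ge\tau n/2\ge\tau^2n$ as $\tau\le 1/6$. Each vertex of $T$ has
indegree less than $n-|S|+\tau^2n\le j+m$. This shows that $j\ge1$, since
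$\delta^0(G)\ge m$. It also shows that $d^-_j<j+m$, since $|T|>n-i-r-\tau^2n\ge j$.

Fewer than $\tau^2n^2$ edges go from $S$ to $T$, so at most $r$ vertices of $S$ have
$\tau n$ or more outneighbours in~$T$. Each of the other vertices of $S$ has outdegree
less than
$$\tau n+n-|T|<\tau n+|S|+\tau^2n\le i+m.$$
There are at least $i$ of them, so $d^+_i<i+m$. This contradicts~\eqref{eq:sym}.
\end{proof}

Given a $1$-factor $f$, a \emph{shifted walk of length $\ell$} is a sequence
$x_0,\dots,x_\ell$ of vertices, not necessarily distinct, such that $x_if(x_{i+1})$ is an
edge for all $0\le i<\ell$. It is \emph{closed} if $x_\ell=x_0$. The next lemma contains
all that we need to know about expansion.

\begin{lemma}\label{lem:walk}
Let $G$ be a robust $(\nu,\tau)$-outexpander with $\delta^0(G)\ge2\tau n$, and let
$k:=\lceil1/\nu\rceil$. Then $G$ has a $1$-factor. Moreover, for every $1$-factor $f$ and
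all $u,v\in V$ (possibly equal), there are at least $(\nu n)^{k-1}$ shifted walks of
length $k$ from $u$ to~$v$.
\end{lemma}

\begin{proof}
If $|S|\ge(1-\tau)n$, then every vertex has at least $\tau n\ge\nu n$ inneighbours in~$S$.
Hence
\begin{equation}\label{eq:grow}
|RN^+_\nu(S)|\ge\min\{n,|S|+\nu n\}\qquad\text{whenever }|S|>\tau n.
\end{equation}
So $|N^+(S)|\ge|S|$ for these sets, and the minimum semi-degree gives the same inequality
when $|S|\le\tau n$. By Hall's theorem, $G$ has a $1$-factor.

Given $f$ and $u$, let $S_1:=f^{-1}(N^+(u))$ and $S_{i+1}:=f^{-1}(RN^+_\nu(S_i))$. If
$y\in S_{i+1}$, then $xf(y)$ is an edge for at least $\nu n$ vertices $x\in S_i$. By
induction, every vertex of $S_i$ is the end of at least $(\nu n)^{i-1}$ shifted walks of
length $i$ from~$u$. As $|S_1|>\tau n\ge\nu n$, repeated use of~\eqref{eq:grow} gives
$|S_i|\ge\min\{n,i\nu n\}$. Thus $S_k=V$.
\end{proof}

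\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the expansion theorem of~\cite{kot} in the following explicit form. It includes
the original statement, in which $\delta^0(G)\ge\eta n$ and
$1/n\ll\nu\le\tau\ll\eta$.

\begin{thm}\label{thm:exp}
Let $0<\nu\le\tau<1/2$ and put
$$k:=\lceil1/\nu\rceil,\qquad p:=\nu^{8k},\qquad L:=\lceil4k/p\rceil.$$
Every robust $(\nu,\tau)$-outexpander $G$ on $n\ge8k^2L/p$ vertices with
$\delta^0(G)\ge2\tau n$ has a Hamilton cycle.
\end{thm}

Fix such a digraph $G$, and call a cycle \emph{short} if it has fewer than $L$ vertices.
Given a $1$-factor $f$ and a vertex $z$, let
$$P(z):=\{f(z),f^2(z),\dots,f^L(z)\}.$$
If the cycle of $f$ through $z$ is short, then $P(z)$ is its whole vertex set. Otherwise
$P(z)$ consists of $L$ consecutive vertices of that cycle. The set $P(z')$ can meet $P(z)$
only if $z'=f^t(z)$ for some $t$ with $|t|<L$. So for fixed $z$ and uniformly random
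$z'\in V$,
\begin{equation}\label{eq:meet}
\mathbb{P}\big(P(z)\cap P(z')\ne\emptyset\big)<2L/n.
\end{equation}

In both lemmas below we obtain a new $1$-factor $g$ from $f$ by permuting the successors
of a few \emph{marked} vertices. Note that the cycles containing no marked vertex are the
same for $f$ and for~$g$.

\begin{lemma}\label{lem:short}
If a $1$-factor $f$ of $G$ has a short cycle, then some $1$-factor of $G$ has fewer short
cycles than~$f$.
\end{lemma}

\begin{proof}
Indices are taken modulo~$k$. Fix $x_0$ on a short cycle of $f$, and choose
$x_1,\dots,x_{k-1}\in V$ independently and uniformly. By Lemma~\ref{lem:walk}, the
sequence $x_0,\dots,x_{k-1},x_0$ is a shifted walk with probability at least $\nu^{k-1}$.
By~\eqref{eq:meet}, two of the sets $P(x_i)$ meet with probability less than
$k^2L/n<\nu^{k-1}$. So we can fix a closed shifted walk for which the sets
$P(x_0),\dots,P(x_{k-1})$ are pairwise disjoint. Mark the vertices $x_i$, put
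$g(x_i):=f(x_{i+1})$, and let $g$ agree with $f$ elsewhere. Then $g$ is a $1$-factor.

If $j\ne i$, then $x_j$ is not among $f(x_i),\dots,f^{L-1}(x_i)$, as otherwise $f(x_j)$
would lie in $P(x_i)\cap P(x_j)$. So the cycle $Z$ of $g$ through $x_{i-1}$ moves on to
$f(x_i)$ and then follows $f$ through all of $P(x_i)$. If $Z$ is short, then
$|P(x_i)|<L$, which means that $P(x_i)$ is the vertex set of a short cycle of $f$ and that
$x_i\in Z$. Repeating this argument, we see that a short cycle of $g$ which contains one
marked vertex contains all of them, and that in this case they lie on $k\ge2$ different
short cycles of~$f$.

Thus, among the cycles containing marked vertices, either $g$ has no short cycle and $f$
has at least one, or $g$ has one and $f$ has at least two.
\end{proof}

\begin{lemma}\label{lem:merge}
If a $1$-factor $f$ of $G$ has at least two cycles and none of them is short, then some
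$1$-factor of $G$ has fewer cycles than $f$ and also has no short cycle.
\end{lemma}

\begin{proof}
Indices are now taken modulo~$2k$. We first find vertices $z_i$ and two-element sets
$X_i\subseteq P(z_i)$ such that
\begin{itemize}
\item[(a)] the sets $P(z_i)$ are pairwise disjoint, and $z_0$ and $z_k$ lie on different
cycles of~$f$;
\item[(b)] for each $i$, all four edges from $X_i$ to $f(X_{i+1})$ are present in~$G$.
\end{itemize}

Fix $z_0$ and $z_k$ on different cycles, and choose the other $z_i\in V$ independently and
uniformly. Given $z=(z_0,\dots,z_{2k-1})$, choose $x_i,y_i\in P(z_i)$ for all $i$, again
independently and uniformly. Let $q(z)$ be the conditional probability that
$x_0,\dots,x_{2k-1},x_0$ is a shifted walk. Without the conditioning, the $x_i$ are
independent. For $i\ne0,k$ each $x_i$ is uniform on $V$, because it is the image of $z_i$
under an independently chosen power of~$f$. Applying Lemma~\ref{lem:walk} from $x_0$ to
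$x_k$ and from $x_k$ to $x_0$, we obtain $\ex\,q(z)\ge\nu^{2k-2}$.

Let $A$ and $B$ be the lists of the $x_i$ with even and with odd indices respectively, and
define $A'$ and $B'$ in the same way from the~$y_i$. Let $h(A,B):=1$ if interleaving $A$
and $B$ gives a closed shifted walk, and $h(A,B):=0$ otherwise. Conditionally on $z$, two
applications of the Cauchy--Schwarz inequality give
\begin{align*}
\ex\big[h(A,B)h(A',B)h(A,B')h(A',B')\big]
&=\ex_{A,A'}\Big[\big(\ex_B[h(A,B)h(A',B)]\big)^2\Big]\\
&\ge\Big(\ex_B\big[(\ex_A\,h(A,B))^2\big]\Big)^2\ \ge\ q(z)^4.
\end{align*}
So all four interleavings are closed shifted walks with probability at least
$\ex[q(z)^4]\ge(\ex\,q(z))^4\ge p$. On the other hand, $x_i=y_i$ for some $i$ with
probability at most $2k/L\le p/2$. Also $P(z_0)$ and $P(z_k)$ are disjoint, so
by~\eqref{eq:meet} two of the sets $P(z_i)$ meet with probability less than
$4k^2L/n\le p/2$. Hence for some outcome the sets $X_i:=\{x_i,y_i\}$ have size two and
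satisfy (a) and~(b).

Mark the vertices of all the $X_i$, and rename them so that $x_i$ precedes $y_i$ in the
list $f(z_i),\dots,f^L(z_i)$. Consider the permutations $g$ of $V$ which agree with $f$ on
unmarked vertices and satisfy $g(X_i)=f(X_{i+1})$ for all~$i$. Such permutations exist
because the $X_i$ are disjoint and of equal size, and by~(b) they are all $1$-factors.
Choose one with as few cycles as possible. Then $x_i$ and $y_i$ lie on the same cycle
$Z_i$ of $g$, since otherwise exchanging $g(x_i)$ and $g(y_i)$ would merge two cycles.

The cycle $Z_{i-1}$ contains $g(X_{i-1})=f(X_i)$, and so it contains $f(x_i)$. By~(a), the
first marked vertex in the sequence $f(x_i),f^2(x_i),\dots$ is $y_i$. Thus $Z_{i-1}$
follows $f$ from $f(x_i)$ to $y_i$, and hence $Z_{i-1}=Z_i$. So a single cycle of $g$
contains all the marked vertices. Its vertex set is therefore the union of all those
cycles of $f$ which contain a marked vertex, and by~(a) there are at least two of these.
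All other cycles are unchanged, so $g$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Lemma~\ref{lem:walk}, $G$ has a $1$-factor. By Lemma~\ref{lem:short}, it has one with
no short cycle. Among all such $1$-factors, one with the fewest cycles is a Hamilton cycle
by Lemma~\ref{lem:merge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau:=\eta/4$ and $m:=\lfloor\eta n\rfloor$, and recall that $G$
satisfies~\eqref{eq:sym}. For large $n$ we have $3\tau n\le m\le n/2$. So by
Lemma~\ref{lem:deg}, $G$ is a robust $(\tau^2,\tau)$-outexpander with
$\delta^0(G)\ge2\tau n$, and Theorem~\ref{thm:exp} with $\nu:=\tau^2$ gives a Hamilton
cycle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahs} J.~Ai, Y.~Hao and Y.~Shi, A linear refinement of Jackson's
Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs, arXiv:2612.24900 (2026).

\bibitem{bjps} M.~Buci\'c, E.~Jahn, A.~Pokrovskiy and B.~Sudakov, $2$-factors with $k$
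cycles in Hamiltonian graphs, \emph{J. Combin. Theory Ser. B} \textbf{144} (2020),
150--166.

\bibitem{ch} V.~Chv\'atal, On Hamilton's ideals, \emph{J. Combin. Theory Ser. B}
\textbf{12} (1972), 163--168.

\bibitem{deb} L.~DeBiasio, Inheritance of expansion and oriented Hamilton cycles in robust
expanders: a regularity-free proof, arXiv:2610.09072 (2026).

\bibitem{ht} R.~H\"aggkvist and A.~Thomason, Oriented Hamilton cycles in oriented graphs,
in \emph{Combinatorics, Geometry and Probability}, Cambridge University Press, 1997,
339--353.

\bibitem{kko} P.~Keevash, D.~K\"uhn and D.~Osthus, An exact minimum degree condition for
Hamilton cycles in oriented graphs, \emph{J. London Math. Soc.} \textbf{79} (2009),
144--166.

\bibitem{kelly} L.~Kelly, D.~K\"uhn and D.~Osthus, A Dirac-type result on Hamilton cycles
in oriented graphs, \emph{Combin. Probab. Comput.} \textbf{17} (2008), 689--709.

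\bibitem{survey} D.~K\"uhn and D.~Osthus, A survey on Hamilton cycles in directed graphs,
\emph{European J. Combin.} \textbf{33} (2012), 750--766.

\bibitem{kot} D.~K\"uhn, D.~Osthus and A.~Treglown, Hamiltonian degree sequences in
digraphs, \emph{J. Combin. Theory Ser. B} \textbf{100} (2010), 367--380.

\bibitem{lp} A.~Lo and V.~Patel, Hamilton cycles in sparse robustly expanding digraphs,
\emph{Electron. J. Combin.} \textbf{25}(3) (2018), \#P3.44.

\bibitem{nw} C.~St.~J.~A.~Nash-Williams, Hamiltonian circuits, \emph{Studies in Math.}
\textbf{12} (1975), 301--360.

\end{thebibliography}

\end{document}
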